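\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[leqno]{amsmath}

\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ie}{{\it i.e.},\ }
\newcommand{\cf}{{\it cf.\/}\ }
\newcommand{\et}{{\rm {\acute et}}}
\newcommand{\fr}{{\rm fr}}
\newcommand{\red}{{\rm red}}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{propose}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

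\title{The isogeny in Deligne's conjecture on $1$--motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deligne's conjecture on $1$--motives is proved up to isogeny in \cite{BVRS}, where it is left open whether the isogeny is an isomorphism. We show that it is not: in each degree $j\geq 3$, every isogeny of complex $1$--motives occurs for some projective variety. We then modify the construction so that it has the correct integral realization in all degrees. In characteristic $p$ we answer a question of \cite{ABV} by showing that the higher Picard $1$--motive $\Pic^+(X;1)$ depends on the hypercovering.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a complex algebraic variety. The largest mixed Hodge substructure $H^j_{(1)}(X)$ of $H^j(X,\Z)$ of type $\{(0,0),(0,1),(1,0),(1,1)\}$ defines, modulo torsion, a $1$--motive $I_j(X)$. Deligne conjectured that $I_j(X)$ has a purely algebraic description (\cite{DEL}, 10.4.1) and proved this for curves. The case of $H^2$ of a projective surface is treated in \cite{CAR2}, and that of $H^1$ in \cite{BVS}. Up to isogeny the conjecture is known in general (\cite{BVRS}; see also \cite{RAM}, \cite{BVK}).

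More precisely, Barbieri-Viale, Rosenschon and Saito construct a $1$--motive with torsion $M_j(X)$ from the Picard groups of a resolution of $X$, together with an isogeny
\[\phi_j(X)\colon M_j(X)_\fr\to I_j(X).\]
This is an isomorphism exactly when
\[W_2H^j_{(1)}(X)_\fr=H^j_{(1)}(X)_\fr,\]
where $W$ is the integral weight filtration of Gillet and Soul\'e (\cite{BVRS}, 0.1). They prove the equality for $j\leq 2$, and in higher degrees under torsion-freeness assumptions (\cite{BVRS}, 0.2 \& 0.3). The general case is left open there and in \cite{BV}, \S 3. In characteristic $p$ the same construction can be applied to a hypercovering by alterations and gives $1$--motives $\Pic^+(X;i)$, where $i=j-1$. Andreatta and Barbieri-Viale prove that $\Pic^+(X;0)$ is independent of the choices, and they ask whether the same holds integrally for $i>0$ (\cite{ABV}, ``Open problems'').

We answer both questions in the negative. For every $j\geq 3$ the equality above already fails in dimension $j-1$, which is the smallest possible (\cf~\ref{ex.enriques}). Our main result is that the isogeny is subject to no constraint at all: for every $j\geq 3$, every isogeny of complex $1$--motives is isomorphic to $\phi_j(X)$ for some projective $X$ (\cf~\ref{thm.main}). Thus $M_j(X)_\fr$ determines only the isogeny class of $I_j(X)$. The discrepancy comes from $2$-cycles on the singular locus whose classes on the normalization are non-zero torsion classes. To prescribe them we use Gabber's theorem on Azumaya algebras and the approximation of classifying spaces by projective varieties, a method of Godeaux and Serre that we take in the form due to Totaro \cite{TOT} and Ekedahl \cite{EKE}.

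These examples rule out the candidate of \cite{BVRS}, but not Deligne's conjecture itself. In the last section we observe that the missing finite group can be read from \'etale cohomology. This gives, as a short consequence of \cite{BVRS}, an algebraically defined $1$--motive with torsion whose realization is the whole of $H^j_{(1)}(X)$ (\cf~\ref{thm.correct}; for a different approach to $1$--motives with torsion, through Nori motives, see \cite{AYB}). Finally we show that for two planes in characteristic $p$ glued along a cubic $E$, generically \'etale hypercoverings produce each of the curves $E^{(1/p^r)}$ as the abelian part of $\Pic^+(X;1)$ (\cf~\ref{thm.charp}). The closest earlier result is that of Ertl, Shiho and Sprang \cite{ESS}, who show that the integral crystalline cohomology of such hypercoverings depends on the choices in degrees greater than $1$.

\section{The integral weight filtration of a double}
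In this section we recall the theorem of \cite{BVRS} and we compute $\phi_j(X)$ when $X$ consists of two copies of a smooth variety glued along a closed subset.

Varieties are reduced and separated, possibly reducible, and are defined over $\C$ until Section~\ref{sec.further}. Homology and cohomology have integer coefficients unless otherwise stated, and $A_\fr$ denotes the quotient of an abelian group $A$ by its torsion. We call a mixed Hodge structure \emph{$1$--motivic} if it is of type $\{(0,0),(0,1),(1,0),(1,1)\}$. Every integral mixed Hodge structure $H$ has a largest $1$--motivic substructure $H_{(1)}$, and $H/H_{(1)}$ is torsion free. The Hodge realization $M\mapsto T_\Z(M)(-1)$ is an equivalence between Deligne $1$--motives and torsion free graded-polarizable $1$--motivic structures (\cite{DEL}, 10.1.3). An \emph{isogeny} is a morphism whose realization is injective with finite cokernel.

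Let $V$ be a variety with compactification $\bar V$. Resolving the pair $(\bar V,\bar V\setminus V)$ by a complex $V_\bullet$ of smooth projective varieties gives a spectral sequence
\begin{equation}\label{eq.ss}
E_1^{a,b}=H^b(V_a)\Rightarrow H^{a+b}_c(V).
\end{equation}
The integral weight filtration is the filtration of the abutment, indexed so that ${\rm Gr}^W_bH_c^{a+b}(V)=E_\infty^{a,b}$. It is independent of the choices, and it is compatible with proper pull-backs, extension by zero and products (\cite{GS}, 3.1.2; \cite{BVRS}, \S 2). If $\bar V$ is smooth and projective we may take $V_0=\bar V$, so that
\begin{equation}\label{eq.top}
W_{j-1}H^j_c(V)=\ker\bigl(H^j_c(V)\to H^j(\bar V)\bigr).
\end{equation}
For $X$ proper this is the filtration used in \cite{BVRS}. We write $W_2H^j_{(1)}(X)_\fr$ for the image of $W_2H^j(X)\cap H^j_{(1)}(X)$ in $H^j_{(1)}(X)_\fr$.

\begin{thm}[\cite{BVRS}, 0.1]\label{thm.bvrs}
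There is a canonical isomorphism of mixed Hodge structures
\[T_\Z(M_j(X)_\fr)(-1)\cong W_2H^j_{(1)}(X)_\fr.\]
\end{thm}

The isogeny $\phi_j(X)$ is the one that corresponds to the inclusion of this lattice in $H^j_{(1)}(X)_\fr$.

\begin{defn}\label{def.double}
The \emph{double} of a projective variety $V$ along a closed subvariety $B$ is the union of two copies of $V$ glued along $B$. It is finite over $V$, hence projective.

Let $Z$ be a smooth projective variety, $Y\subset Z$ a closed subvariety and $j\geq 3$. Put $m=j-3$ and $Q=(\PP^1)^m$. We denote by $X_j(Z,Y)$ the double of $Z\times Q$ along the complement of $(Z\setminus Y)\times\G_m^{\,m}$.
\end{defn}

In particular $X_3(Z,Y)$ is the double of $Z$ along $Y$.

\begin{propose}\label{pro.double}
Assume that $H_3(Z)$ is finite, that $H^1(Y,\Q)$ has no part of weight $0$, and that $H^2(Y)$ is $1$--motivic. Put
\[N=\ker\bigl(H_2(Y)\to H_2(Z)\bigr),\qquad X=X_j(Z,Y).\]
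Then there is an isomorphism $H^j_{(1)}(X)_\fr\cong\Hom(N,\Z)$ under which the evaluation map $H^2(Y)\to \Hom(N,\Z)$ is a morphism of mixed Hodge structures with image $W_2H^j_{(1)}(X)_\fr$.
\end{propose}
\proof
The complement in $X$ of one copy of $Z\times Q$ is $U=(Z\setminus Y)\times \G_m^{\,m}$, and that copy is a retract of $X$. Hence $H^j(X)=H^j(Z\times Q)\oplus H^j_c(U)$. The group $H_c^{m+i}(\G_m^{\,m})$ is a direct sum of $\binom mi$ copies of $\Z(-i)$, so the K\"unneth formula gives
\begin{equation}\label{eq.dec}
H^j(X)=H^j(Z\times Q)\oplus\bigoplus_{i=0}^3H^{3-i}(Z,Y)\otimes H_c^{m+i}(\G_m^{\,m}).
\end{equation}
The first summand is rationally pure of weight $j\geq 3$. By the assumption on $H^1(Y,\Q)$, the weights of $H^2(Z,Y;\Q)$ are at least $1$. Therefore the summands with $i\geq 1$ also have rational weights at least $3$. Since $H^3(Z,\Q)=0$, the structure $H^3(Z,Y;\Q)$ is a quotient of $H^2(Y,\Q)$ and so is $1$--motivic. If $e$ generates $H^m_c(\G_m^{\,m})$, it follows that $z\mapsto z\otimes e$ induces an isomorphism
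\[H^3(Z,Y)_\fr\cong H^j_{(1)}(X)_\fr .\]
The boundary map $H_3(Z,Y)\to N$ is surjective with finite kernel. Thus $H^3(Z,Y)_\fr=\Hom(N,\Z)$, and the coboundary $\partial\colon H^2(Y)\to H^3(Z,Y)$ induces the evaluation map.

By \eqref{eq.top} we have $\partial H^2(Y)=W_2H^3_c(Z\setminus Y)$ and $H^1_c(\G_m)=W_0H^1_c(\G_m)$. Compatibility with products and with extension by zero then gives $\partial H^2(Y)\otimes e\subset W_2H^j(X)$.

For the other inclusion, note that $X_j(Z,\emptyset)=Z\times D$, where $D$ is the double of $Q$ along $Q\setminus\G_m^{\,m}$. The variety $D$ has a resolution of length $m$. Its term of degree $0$ is $Q\sqcup Q$, and its term of degree $a\geq 1$ is the disjoint union of the closed toric strata of codimension $a$ in $Q$. Multiplying by $Z$ resolves $Z\times D$, so \eqref{eq.ss} gives $W_2H^{m+3}(Z\times D)=0$. Hence every $x\in W_2H^j(X)$ is killed by pull-back along the natural map $Z\times D\to X$. This pull-back respects the decompositions \eqref{eq.dec}. So if $z\otimes e$ is the component of $x$ with $i=0$, then $z$ vanishes in $H^3(Z)$, \ie $z\in\partial H^2(Y)$. When $x$ also lies in $H^j_{(1)}(X)$, its other components are torsion, and the proposition follows.
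\qed

\begin{example}\label{ex.enriques}
Let $Z$ be an Enriques surface with an elliptic pencil whose two half-fibres $F_1,F_2$ are smooth, and let $Y=F_1\sqcup F_2$. The class $[F_1]$ has infinite order in $H_2(Z)$, while $[F_1]-[F_2]$ is the canonical class and has order $2$. Hence $N\subset H_2(Y)=\Z^2$ is generated by $(2,-2)$, and the image of $H^2(Y)$ has index $2$ in $\Hom(N,\Z)$. So for every $j\geq 3$, the isogeny $\phi_j(X)$ is not an isomorphism for the variety $X=X_j(Z,Y)$, which has dimension $j-1$. No smaller dimension is possible, because $H^j_{(1)}(X)$ is finite when $\dim X\leq j-2$ (\cite{DEL}, 8.2.4).
\end{example}

\begin{example}\label{ex.am}
There are also normal examples. Let $X$ be the nodal quartic double solid of \cite{AM}. Let $\tilde X$ be its blow-up at the nodes, with exceptional divisor $B$, a disjoint union of smooth quadrics. Up to homotopy $X$ is obtained from a smooth double solid by attaching $4$-cells. Hence $H_2(X)=\Z$ and $H^3(X)$ is torsion free. In the exact sequence
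\[H^2(B)\to H^3(X)\to H^3(\tilde X)\to 0\]
the group $H^2(B)$ is of type $(1,1)$, and $H^3(\tilde X)$ contains a non-zero torsion class by \cite{AM}. A lift of this class lies in $H^3_{(1)}(X)$ but not in $W_2H^3(X)$.
\end{example}

\section{Embeddings with prescribed torsion classes}
In this section we show that the subgroup $N$ of Proposition~\ref{pro.double} can be prescribed by choosing the ambient variety $Z$. Recall that if $\Gamma$ is a connected complex linear group, then $B\Gamma$ is simply connected, $H_2(B\Gamma)=\pi_1(\Gamma)$, and $\pi_3(B\Gamma)=\pi_2(\Gamma)=0$. The Hurewicz theorem then gives $H_3(B\Gamma)=0$.

\begin{lemma}\label{lem.torsor}
Let $Y$ be a connected projective variety and $a\colon H_2(Y)\to K$ a homomorphism to a finite abelian group. There are a connected semisimple group $\Gamma$, an isomorphism $H_2(B\Gamma)\cong K$, and an algebraic $\Gamma$-torsor on $Y$ whose classifying map induces $a$.
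\end{lemma}
\proof
Taking products, we may assume that $K={\boldsymbol\mu}_n$. By universal coefficients, $a$ comes from a class $\alpha\in H^2(Y,{\boldsymbol\mu}_n)=H^2_\et(Y,{\boldsymbol\mu}_n)$. Let $\mathcal Y\to Y$ be the corresponding gerbe. Gabber's theorem states that on a quasi-projective variety every torsion class in $H^2_\et(Y,\G_m)$ is the class of an Azumaya algebra (\cite{CTS}, 4.2.1). Equivalently, $\mathcal Y$ carries a non-zero vector bundle $\cE$ on which ${\boldsymbol\mu}_n$ acts by scalar multiplication.

Replacing $\cE$ by $\cE^{\oplus n}$, we may assume that its rank $s$ is divisible by $n$. Then ${\boldsymbol\mu}_n$ acts trivially on $\det\cE$. The bundle
\[\cE\otimes\bigl(\cO^{\oplus(s-1)}\oplus(\det\cE)^{-1}\bigr)\]
has rank $s^2$ and trivial determinant, and ${\boldsymbol\mu}_n$ still acts on it by scalar multiplication. The associated torsor under $\Gamma={\rm SL}_{s^2}/{\boldsymbol\mu}_n$ therefore descends to $Y$, and $\mathcal Y$ is its gerbe of liftings to ${\rm SL}_{s^2}$. Thus $\alpha$ is the pull-back of the universal obstruction class in $H^2(B\Gamma,{\boldsymbol\mu}_n)$. That class defines an isomorphism $H_2(B\Gamma)\cong{\boldsymbol\mu}_n$, because ${\rm SL}_{s^2}$ is simply connected.
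\qed

The next lemma is known. We include a proof in the form that we need.

\begin{lemma}\label{lem.approx}
Let $\Gamma$ be a connected semisimple group and $c\geq 1$. There are a representation $V$ of $\Gamma$, an open subset $V^0\subset V$ stable under $\Gamma$ and the scalars $\G_m$, and a $(\Gamma\times\G_m)$-torsor $V^0\to Z^0$, where $Z^0$ is open in an irreducible projective variety $\bar Z$ of dimension at least $c$, such that both $V\setminus V^0$ and $\bar Z\setminus Z^0$ have codimension at least $c$.
\end{lemma}
\proof (\cf~\cite{TOT}, \cite{EKE}.)
Choose an embedding $\Gamma\subset{\rm SL}(V_1)$. Let $V=({\rm End}(V_1)\oplus\C)^r$, with $\Gamma$ acting by left multiplication on each ${\rm End}(V_1)$ and trivially on each $\C$. Write $(A_i,t_i)$ for the components of a vector. The polynomials $F_i=t_i\det A_i$ are homogeneous and $\Gamma$-invariant. Put $\bar Z={\rm Proj}\,\C[V]^\Gamma$, and let $V^0\subset V$ and $Z^0\subset\bar Z$ be the loci where some $F_i$ is non-zero.

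On the locus $F_i\neq0$, the group $\Gamma\times\G_m$ acts on the factor ${\rm GL}(V_1)\times\G_m$ by translations, through the closed embedding $(\gamma,\lambda)\mapsto(\lambda\gamma,\lambda)$. Hence $V^0\to Z^0$ is a torsor, and $\dim\bar Z=\dim V-\dim\Gamma-1$. The set $V\setminus V^0$ has codimension $r$ and maps onto the affine cone over $\bar Z\setminus Z^0$. So $\bar Z\setminus Z^0$ has codimension at least $r-\dim\Gamma$, and any large $r$ will do.
\qed

\begin{propose}\label{pro.embed}
Let $Y\subset\PP^n$ be a connected projective variety with hyperplane class $h\colon H_2(Y)\to\Z$. Let $a\colon H_2(Y)\to K$ be a homomorphism to a finite abelian group. Then $Y$ embeds in a smooth connected projective variety $Z$ such that $H_3(Z)=0$ and
\[\ker\bigl(H_2(Y)\to H_2(Z)\bigr)=\ker(a)\cap\ker(h).\]
\end{propose}
\proof
We may assume $n\geq1$. Take $\Gamma$ and a torsor $P$ as in Lemma~\ref{lem.torsor}, and apply Lemma~\ref{lem.approx} with $c=2n+5$. For large $\nu$, the vector bundle $(P\times^\Gamma V)\otimes\cO_Y(\nu)$ is globally generated. Since $c>\dim Y$, a general section avoids the closed subset with fibres $V\setminus V^0$. It therefore defines a morphism $f\colon Y\to Z^0$ along which $V^0$ pulls back to the $(\Gamma\times\G_m)$-torsor given by $P$ and $\cO_Y(\nu)$. Together with the inclusion in $\PP^n$, this embeds $Y$ in the smooth variety $Z'=Z^0\times\PP^n$.

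As $V^0$ is $(2c-2)$-connected, $Z^0$ has the homology of $B(\Gamma\times\G_m)$ in degrees at most $3$. Hence $H_3(Z')=0$ and $H_2(Z')=K\oplus\Z\oplus\Z$, and the map $H_2(Y)\to H_2(Z')$ is $(a,\nu h,h)$ up to signs. It suffices to find a smooth projective $Z$, with $Y\subset Z\subset Z'$, that has the same homology as $Z'$ in degrees at most $3$.

Put $d=\dim Z'$ and $b=d-c+1$. Embed $\bar Z\times\PP^n$ in a projective space in such a way that the ideal sheaf of $Y$ is generated by linear forms. Let $\Lambda$ be the intersection of $b$ general hyperplanes containing $Y$, and let $Z=\Lambda\cap(\bar Z\times\PP^n)$. These hyperplanes have no base points outside $Y$, and the complement of $Z'$ has dimension less than $b$. So $Z\subset Z'$, and by Bertini's theorem $Z\setminus Y$ is smooth of dimension $c-1$.

At a point $y\in Y$, the differentials of the linear forms vanishing on $Y$ span a subspace of $T_y^*Z'$ of dimension at least $d-n$. The $b$-tuples of forms with dependent differentials at $y$ thus have codimension at least
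\[(d-n)-b+1=c-n>\dim Y.\]
Hence a general $Z$ is also smooth of dimension $c-1$ along $Y$ (\cf~\cite{KA}).

Finally, let $\Lambda_\delta$ be the $\delta$-neighbourhood of $\Lambda$. The Lefschetz theorem of \cite{GM}, II.1.2, applied to the smooth connected variety $Z'$, states that the pair $(Z',Z'\cap\Lambda_\delta)$ is $(d-b)$-connected for small $\delta>0$. Since $\Lambda$ misses the complement of $Z'$ in $\bar Z\times\PP^n$, the set $Z'\cap\Lambda_\delta$ retracts by deformation onto $Z$ for small $\delta$. As $d-b\geq4$, we get $H_i(Z)=H_i(Z')$ for $i\leq3$.
\qed

\section{Realization of arbitrary isogenies}
In this section we prove the main theorem. We first realize a given $1$--motive in degree $2$.

\begin{lemma}\label{lem.h2}
Let $M=[u\colon\Z^r\to G]$ be a Deligne $1$--motive over $\C$. There is a connected projective variety $Y\subset\PP^n$, with hyperplane class $h$, such that $H^1(Y)=0$ and
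\[\bigl(H^2(Y)/\Z h\bigr)_\fr\cong T_\Z(M)(-1).\]
\end{lemma}
\proof
We start with the usual pinching construction (\cf~\cite{BRI}). The semiabelian variety $G$ is an extension of an abelian variety $A$ by $\G_m^{\,t}$, classified by points $a_1,\dots,a_t$ of the dual $A^\vee$. Let $C$ be obtained from $A^\vee\times\PP^1$ by identifying $(0,2i)$ transversally with $(a_i,2i+1)$, for $1\leq i\leq t$. A line bundle on $C$ is a line bundle on $A^\vee\times\PP^1$ together with identifications of the fibres at these pairs of points. It follows that $C$ is projective and that $\Pic^0(C)\cong G$. By \cite{BVS} we have $H^1(C,\Z(1))\cong T_\Z(G)$. The first Chern class in Deligne cohomology identifies $\Pic^0(C)$ with
\[\Ext^1_{\rm MHS}\bigl(\Z,H^1(C,\Z(1))\bigr)=G(\C).\]

Let $\cL_1,\dots,\cL_r\in\Pic^0(C)$ be the images under $u$ of the standard basis, and put $\cL_0=\cO_C$. Choose a line bundle $\mathcal H$ such that all the $\mathcal H\otimes\cL_i$ are very ample. They embed $C$ in a product $P$ of $r+1$ projective spaces. The hyperplane classes $e_0,\dots,e_r$ of $P$ all restrict to $c_1(\mathcal H)$, which has infinite order in $H^2(C)$. So we have an exact sequence
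\[0\to H^1(C,\Z(1))\to H^2(P,C;\Z(1))\to\bigoplus_{i=1}^r\Z\,(e_i-e_0)\to0 .\]
The class of this extension is computed by restriction from $P$ to $C$ in Deligne cohomology (\cf~\cite{CAR1}, \cite{CAR2}). Up to a global sign it therefore sends $e_i-e_0$ to $\cL_i$. Thus $H^2(P,C;\Z(1))\cong T_\Z(M)$.

Let $P'$ be the projective space that contains $P$ by the Segre embedding, and let $Y$ be the union of $P$ and $P'$ glued along $C$ only. As $C$ is connected, $H^1(Y)=0$. The bundles $\cO_P(1,\dots,1)$ and $\cO_{P'}(1)$ glue to an ample line bundle on $Y$. Its class $h_0$ restricts to a generator of $H^2(P')$, so
\[H^2(Y)/\Z h_0\cong H^2(Y,P')\cong H^2(P,C).\]
It remains to take for $h$ a very ample multiple of $h_0$.
\qed

\begin{thm}\label{thm.main}
Let $\phi\colon M\to M'$ be an isogeny of Deligne $1$--motives over $\C$, and let $j\geq3$. There are a connected projective variety $X$ and isomorphisms
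\[M_j(X)_\fr\cong M,\qquad I_j(X)\cong M'\]
that identify $\phi_j(X)$ with $\phi$.
\end{thm}
\proof
Use $\phi$ to regard $T=T_\Z(M)(-1)$ as a sublattice of finite index in $T'=T_\Z(M')(-1)$. The dual lattices satisfy $T'^\vee\subset T^\vee$. Put $K=T^\vee/T'^\vee$.

Take $Y$ and $h$ as in Lemma~\ref{lem.h2}, and let $N_0=\ker(h\colon H_2(Y)\to\Z)$. This is a direct summand of $H_2(Y)$. Hence evaluation $H^2(Y)\to\Hom(N_0,\Z)$ is surjective, and it identifies $\Hom(N_0,\Z)$ with $(H^2(Y)/\Z h)_\fr=T$. Dually, $(N_0)_\fr=T^\vee$. Extend the surjection $N_0\to T^\vee\to K$ to a homomorphism $a\colon H_2(Y)\to K$, and let $Z$ be given by Proposition~\ref{pro.embed}. Then
\[N=\ker\bigl(H_2(Y)\to H_2(Z)\bigr)=\ker(N_0\to K),\]
so $N_\fr=T'^\vee$ and $\Hom(N,\Z)=T'$. The evaluation map to $\Hom(N,\Z)$ is the composite of $H^2(Y)\twoheadrightarrow T$ with the inclusion $T\subset T'$.

The hypotheses of Proposition~\ref{pro.double} are satisfied, since $H_3(Z)=0$, $H^1(Y)=0$, and $H^2(Y,\Q)$ is an extension of $T\otimes\Q$ by $\Q(-1)$. For $X=X_j(Z,Y)$, that proposition identifies the inclusion
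\[W_2H^j_{(1)}(X)_\fr\subset H^j_{(1)}(X)_\fr\]
with $T\subset T'$. The identification respects the mixed Hodge structures, because rationally both are the quotient structure of $H^2(Y,\Q)$. We conclude by Theorem~\ref{thm.bvrs}.
\qed

\begin{remark}
In particular the problem cannot be removed by changing the comparison map. For any two isogenous elliptic curves $E,E'$, the theorem gives a projective $X$ with $M_3(X)_\fr\cong[0\to E]$ and $I_3(X)\cong[0\to E']$.
\end{remark}

\section{Further results on integral structures}\label{sec.further}
In this section we first correct $M_j$ in characteristic $0$. We then show that in characteristic $p$ an ambiguity is already present for $j=2$.

\subsection*{Deligne's conjecture without isogeny}
Let $k$ be a field that can be embedded in $\C$. Let $X$ be a $k$-variety and $Y\subset X$ a closed subvariety, and write
\[M=[u\colon L\to G]=M_j(X,Y)_\fr .\]
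For $n\geq1$, let $L_n$ be the \'etale group scheme of pairs $(x,g)\in L\times G$ with $u(x)=ng$. Let $M[n]$ be its quotient by $L$, embedded by $x\mapsto(nx,u(x))$. The Tate module $\hat T$ of $M$ satisfies $\hat T/n\hat T=M[n]$ (\cite{DEL}, 10.1.5).

We use Theorem~\ref{thm.bvrs} for pairs, together with its $\ell$-adic part (\cite{BVRS}, 0.1 \& \S3). The latter provides an algebraically defined, Galois equivariant injection
\[\hat\phi\colon\hat T\to H^j_\et(X_{\bar k},Y_{\bar k};\hat\Z(1))_\fr .\]
For any embedding $\bar k\subset\C$, this map is the completion of the map of Theorem~\ref{thm.bvrs}.

Let $\hat H$ be the group of classes in $H^j_\et(X_{\bar k},Y_{\bar k};\hat\Z(1))$ having a non-zero integer multiple that lies in $\hat\phi(\hat T)$ modulo torsion. The comparison isomorphism identifies $\hat H$ with $H^j_{(1)}(X_\C,Y_\C)(1)\otimes\hat\Z$. In particular its torsion subgroup is finite, say of exponent $e$. Lifting $\hat\phi(t)$ to $\hat H$ and multiplying by $e$ defines an equivariant injection $\iota\colon\hat T\to\hat H$. Its cokernel $F$ is a finite Galois module, which we view as a finite \'etale group scheme. If $n$ is the exponent of $F$, then $y\mapsto\iota^{-1}(ny)$ induces a homomorphism $F\to M[n]$.

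\begin{defn}
We denote by $\mathbb M_j(X,Y)$ the $1$--motive with torsion
\[\bigl[L_n\times_{M[n]}F\to G\bigr],\qquad ((x,g),y)\mapsto g.\]
\end{defn}

This is defined over $k$, and no embedding in $\C$ enters the definition.

\begin{thm}\label{thm.correct}
For every $j$ and every embedding $k\subset\C$, there is a canonical isomorphism of integral mixed Hodge structures, torsion included,
\[T_\Z(\mathbb M_j(X,Y)_\C)\cong H^j_{(1)}(X_\C,Y_\C)(1).\]
In particular $\mathbb M_j(X,\emptyset)_\fr$ is a model over $k$ of $I_j(X_\C)$.
\end{thm}
\proof
Recall that the realization of $[L'\to G]$ is $L'\times_G{\rm Lie}(G)$ (\cite{BVRS}, 1.5). Put $T=T_\Z(M_\C)$ and $H=H^j_{(1)}(X_\C,Y_\C)(1)$. The group $L_n\times_G{\rm Lie}(G)$ consists of the pairs $(x,v)$ with $u(x)=\exp(nv)$. The map $(x,v)\mapsto(x,nv)$ identifies it with $T$, and its projection to $M[n]$ becomes reduction modulo $n$. Hence
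\[T_\Z(\mathbb M_j(X,Y)_\C)=T\times_{T/nT}F .\]
This is an extension of $F$ by $T$, where $T$ is embedded by $t\mapsto(nt,0)$.

On the other hand, $\iota$ is the completion of a morphism of mixed Hodge structures $\iota\colon T\to H$ with cokernel $F$. The map
\[H\to T\times_{T/nT}F,\qquad y\mapsto\bigl(\iota^{-1}(ny),\ y\bmod\iota T\bigr)\]
is a morphism of extensions of $F$ by $T$, so it is bijective. It respects the Hodge and weight filtrations, because it does so on the subgroup $\iota T$ of finite index.
\qed

\subsection*{Dependence on the hypercovering in characteristic $p$}
Let $k$ be algebraically closed of characteristic $p>0$. Let $X$ be a projective $k$-variety and $X_\bullet\to X$ a proper hypercovering by smooth projective varieties. Write $\delta$ for the alternating sum of the pull-backs along the face maps. For $i=1$, the $1$--motive of \cite{BVRS}, \S3, and \cite{ABV} is obtained as follows.

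Let $P$ be the Picard functor of the part of $X_\bullet$ in degrees $\geq1$. It classifies line bundles $\cL$ on $X_1$ with a trivialization of $\delta\cL$ on $X_2$ that satisfies the cocycle condition on $X_3$. With $\Sigma=\pi_0(X_\bullet)$, there is an exact sequence
\begin{equation}\label{eq.P}
0\to H^2(\Sigma,\G_m)\to P\to\ker\bigl(\Pic_{X_1}\to\Pic_{X_2}\bigr)\to H^3(\Sigma,\G_m).
\end{equation}
Let $L\subset{\rm NS}(X_0)$ consist of the classes whose coboundary lies in $P^0$. Then
\[\Pic^+(X_\bullet;1)=\bigl[\delta\colon L\to P^0_\red/\delta\,\Pic^0_{X_0,\red}\bigr].\]

In \cite{ABV} the map $X_0\to X$ is taken to be generically \'etale. Our examples satisfy the same condition in every degree, so they do not come from inserting Frobenius morphisms in the hypercovering.

\begin{defn}
The hypercovering $X_\bullet$ is \emph{normalized} if $X_0\to X$ is finite and generically \'etale and if, for every $n\geq1$, $X_n$ is the normalization of the reduced scheme underlying $({\rm cosk}_{n-1}X_\bullet)_n$.
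\end{defn}

Fix a smooth cubic $E=\{s=0\}$ in $S=\PP^2$. For a power $q$ of $p$, let $E_q=E^{(1/q)}$ be the smooth projective curve with function field $k(E)^{1/q}$.

\begin{lemma}\label{lem.as}
For each $q=p^r$, $r\geq0$, there is a finite morphism $\pi\colon S_q\to S$ from a smooth connected surface with an action of $\Pi=(\F_q,+)$ such that:
\begin{itemize}
\item[(i)] $\pi$ is a $\Pi$-torsor over $S\setminus E$;
\item[(ii)] $\pi^*E$ is an integral curve, fixed pointwise by $\Pi$, with normalization $E_q$;
\item[(iii)] $\Pic^0_{S_q}=0$ and $\Pic(S_q)^\Pi=\Z\,\pi^*\cO(1)$.
\end{itemize}
\end{lemma}
\proof
Take $S_1=S$. For $q>1$, let $f$ be a general form of degree $3q$, and define $S_q$ in the total space of $\cO(3)$ by
\[y^q-s^{q-1}y=f.\]
An element $c\in\Pi$ acts by $y\mapsto y+cs$, and (i) is clear. A point above $E$ is singular only if $df=0$ there, when $q>2$, or if $df=\sqrt f\,ds$ there, when $q=2$. In both cases this is a condition of codimension $2$ on the $1$-jet of $f$. Since $\cO(3q)$ generates $1$-jets and $E$ is a curve, $S_q$ is smooth for general $f$.

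The divisor $\pi^*E$ is given over $E$ by $y^q=f$. The differential of $f|_E$ is not identically zero, so this curve is integral with function field $k(E)^{1/q}$. This proves (ii). It also shows that $S_q$ is connected, because every component of $S_q$ meets $\pi^*E$.

We have $\pi_*\cO_{S_q}=\bigoplus_{i=0}^{q-1}\cO(-3i)$. Hence $H^1(S_q,\cO)=0$ and $\Pic^0_{S_q}=0$. As $k^*$ is uniquely $p$-divisible, $H^2(\Pi,k^*)=0$, so every $\Pi$-invariant line bundle admits a linearization. By Hilbert's Theorem~90 it then has a non-zero invariant rational section. By (i) and (ii), the divisor of this section is a pull-back from $S$. This proves (iii).
\qed

\begin{thm}\label{thm.charp}
Let $X$ be the union of two planes glued along $E$. For each $q=p^r$, $r\geq0$, there is a normalized hypercovering $X_\bullet\to X$ by smooth projective varieties such that
\[\Pic^+(X_\bullet;1)\cong\bigl[\Z\stackrel{0}{\to}\Pic^0_{E_q}\bigr].\]
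In particular, if $j(E)\notin\F_p$, the isomorphism class of $\Pic^+(X_\bullet;1)_\fr$ depends on $X_\bullet$. If $j(E)$ is transcendental over $\F_p$, infinitely many classes occur.
\end{thm}
\proof
Let $\Sigma$ be the $1$-coskeletal simplicial set with two vertices $1,2$ and the following edges: a loop at $1$ for each element of $\Pi$, with $0$ the degenerate one; the degenerate loop at $2$; and one edge in each direction between $1$ and $2$. Every map $\partial\Delta^n\to\Sigma$ extends to $\Delta^n$, and the extension is unique for $n\geq2$. So $\Sigma$ is a contractible Kan complex. It contains $\Sigma'=B\Pi\sqcup\{2\}$, where $B\Pi$ is the nerve of $\Pi$ placed at the vertex $1$.

Define $X_n=\coprod_{\sigma\in\Sigma_n}X_\sigma$, where
\[X_\sigma=\begin{cases}S_q&\text{if $\sigma$ lies in $B\Pi$,}\\ S&\text{if $\sigma$ lies in $\{2\}$,}\\ E_q&\text{if $\sigma$ does not lie in $\Sigma'$.}\end{cases}\]
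Over $B\Pi$ the simplicial operators are those of the nerve of the action of $\Pi$ on $S_q$. Over $\{2\}$ they are identities. On a copy of $E_q$ they are the identity or one of the natural maps $E_q\to S_q$, $E_q\to S$. The simplicial identities hold because $\Pi$ fixes $\pi^*E$ pointwise. We map $S_q$ to the first plane by $\pi$ and $S$ identically to the second, which defines the augmentation.

Consider the fibres of $X_\bullet(k)\to X(k)$. Over a point of $E$, each $X_\sigma$ has exactly one point, so the fibre is $\Sigma$. Over any other point, the fibre is either a point or the nerve of a simply transitive action of $\Pi$. Hence the finite morphism $X_n\to({\rm cosk}_{n-1}X_\bullet)_n$ is surjective for all $n$ and bijective for $n\geq2$. In particular $X_\bullet$ is a proper hypercovering.

The irreducible components of $(X_0\times_XX_0)_\red$ are the graphs of the elements of $\Pi$, the diagonal of $S$, and two copies of $\pi^*E$. So its normalization is $X_1$. For $n\geq2$, each $X_\sigma$ maps birationally onto its image in the coskeleton, because one of its vertex maps $X_\sigma\to X_0$ is already birational onto its image. Together with bijectivity, this shows that $X_\bullet$ is normalized.

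Since $\pi_0(X_\bullet)=\Sigma$ is contractible, \eqref{eq.P} gives $P=\ker(\Pic_{X_1}\to\Pic_{X_2})$. Put $A=\Pic^0_{E_q}$. By Lemma~\ref{lem.as}~(iii), the complex of group schemes $\Pic^0_{X_\bullet}$ is the relative cochain complex $C^\bullet(\Sigma,\Sigma';A)$. It vanishes in degree $0$, so its group scheme of $1$-cocycles is
\[H^1(\Sigma,\Sigma';A)\cong\tilde H^0(\Sigma';A)\cong A.\]
Therefore $P^0\cong A$, and this is the semiabelian part of $\Pic^+(X_\bullet;1)$.

Finally, let $(\cL_1,\cL_2)\in\Pic(S_q)\times\Pic(S)={\rm NS}(X_0)$ have coboundary in $P^0$. The condition on the loops at the vertex $1$ says that $\cL_1$ is $\Pi$-invariant. So $\cL_1=\pi^*\cO(a)$ and $\cL_2=\cO(b)$ for some integers $a,b$. Comparing degrees on $E_q$ gives $a=b$, and the coboundary is then trivial. Hence $L=\Z$, and it maps to zero in $A$. The last assertions follow from $j(E_q)^q=j(E)$.
\qed

\end{document}
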